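\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}
\newtheorem*{thmone}{Theorem~\ref{covers:thm}}
\newtheorem*{thmtwo}{Theorem~\ref{main:thm}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Reconfiguring Colourings and Independent Transversals\\ at the Reed--Sudakov Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph of maximum degree $\Delta$ whose vertices are partitioned into $n$ parts. The reconfiguration graph $\C(H)$ has the independent transversals of $H$ as its vertices, and two of them are adjacent if they differ in one part. This includes the reconfiguration of list and correspondence colourings, with $\Delta$ the maximum colour degree. It is known that $\C(H)$ is connected when all parts have size at least $2\Delta+1$, and that $\diam\C(H)\le 2n-1$ when they have size at least $4\Delta$. Our first main result shows that, for list and correspondence colourings, both conclusions already hold with lists of size $(1+o(1))\Delta$. Our second extends this to every $H$ in which each vertex has $o(\Delta)$ neighbours in each part. These are the reconfiguration analogues of the existence theorems of Reed and Sudakov and of Loh and Sudakov. Easy constructions show that the part size is asymptotically optimal, that the condition $o(\Delta)$ cannot be relaxed, and that the bound $2n-1$ is attained.
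\end{abstract}

\section{Introduction}

This paper is about how long the lists of a graph must be for any proper list colouring to be changed into any other, one vertex at a time, through proper list colourings. For a graph $G$ and a list-assignment $L$, let $\C_L(G)$ be the graph on the proper $L$-colourings in which two colourings are adjacent when they disagree at exactly one vertex. We ask when $\C_L(G)$ is connected and, if it is, how large its diameter can be.

In terms of vertex degrees, these questions are well understood. Cambie, Cames van Batenburg, and Cranston~\cite{CCC} proved that if $G$ has $n$ vertices and $|L(v)|\ge d(v)+2$ for all $v$, then $\diam\C_L(G)\le 2n-1$. They also proved a linear bound for correspondence colourings.

However, a neighbour of $v$ can only obstruct those colours that it shares with $v$. So Reed~\cite{Reed} proposed comparing list sizes with the \emph{maximum colour degree}: the largest number, over all $v$ and all $c\in L(v)$, of neighbours $w$ of $v$ with $c\in L(w)$. This parameter, which we denote by $\Delta$, can be far smaller than the maximum degree of $G$. Haxell~\cite{Haxell} showed that an $L$-colouring exists if all lists have size $2\Delta$, and Reed and Sudakov~\cite{RS} showed that size $(1+o(1))\Delta$ is enough.

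Both results are best viewed in a more general setting. Let $H$ be a graph of maximum degree $\Delta$, partitioned into $n$ independent sets, called \emph{parts}. An \emph{independent transversal} is an independent set with one vertex in each part. The graph $\C(H)$ joins two independent transversals when they differ in exactly one part. The \emph{local degree} of $H$ is the largest number of neighbours that a vertex has in a single part. List colourings and correspondence colourings are independent transversals in graphs of local degree at most~1. Haxell's bound $2\Delta$ holds for every $H$, and is then sharp~\cite{ST}. But Loh and Sudakov~\cite{LS} proved that $(1+o(1))\Delta$ suffices whenever the local degree is $o(\Delta)$.

For reconfiguration, the known results correspond to Haxell's theorem. Buys, Kang, and Ozeki~\cite{BKO} proved that $\C(H)$ is connected if all parts have size at least $2\Delta+1$, and Wdowinski~\cite{W} characterised the examples showing that this is tight. Hajebi and Haxell~\cite{HH} gave an algorithm that finds reconfiguration sequences of polynomial length under a Haxell-type condition. Cames van Batenburg, Haxell, Kang, and Wdowinski~\cite{CHKW} proved that $\diam\C(H)\le 2n-1$ if all parts have size at least $4\Delta$. They asked whether this bound, or at least some linear bound, holds for parts of size $2\Delta+1$. To our knowledge, the constant 2 in the condition for connectedness has not been lowered, even for list colourings.\begin{question}
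\label{main:q}
Do the theorems of Reed and Sudakov and of Loh and Sudakov hold for reconfiguration? That is, if $H$ has local degree $o(\Delta)$ and parts of size $(1+o(1))\Delta$, must $\C(H)$ be connected? Must its diameter be linear in $n$?
\end{question}

Before answering, we note that neither hypothesis in the question can be weakened.

\begin{prop}
\label{frozen:prop}
For all integers $m\ge1$ and $q\ge 2$, there is a partitioned graph $H$ with maximum degree $\Delta=(q-1)m$, local degree $m$, and parts of size $\Delta+m$, such that $\C(H)$ is disconnected.
\end{prop}

\begin{proof}
Take the vertices $(i,c,x)\in[q]\times[q]\times[m]$, with the parts given by $i$. Join $(i,c,x)$ to $(i',c,x')$ whenever $i\ne i'$. Each independent transversal determines a permutation $i\mapsto c$ of $[q]$, and every permutation arises. Two permutations cannot differ in just one place, so $\C(H)$ has $q!$ components.
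\end{proof}

Thus parts of size $\Delta+1$ never suffice, and parts of size $(1+\eps)\Delta$ do not suffice if the local degree may be $\eps\Delta$. Our two main results answer Question~\ref{main:q} affirmatively. The first covers list and correspondence colourings.

\begin{theorem}
\label{covers:thm}
For every $\eps>0$ there exists $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$. If an $n$-vertex graph has a list-assignment or correspondence cover with maximum colour degree at most $\Delta$ and all lists of size at least $(1+\eps)\Delta$, then the reconfiguration graph of its colourings is connected and has diameter at most $2n-1$.
\end{theorem}

The second has exactly the hypotheses of the Loh--Sudakov theorem.

\begin{theorem}
\label{main:thm}
For every $\eps>0$ there exists $\Lambda$ such that the following holds for all $\Delta\ge1$. If $H$ has maximum degree at most $\Delta$, local degree at most $\Delta/\Lambda$, and $n$ parts each of size at least $(1+\eps)\Delta$, then $\C(H)$ is connected and $\diam\C(H)\le 2n-1$.
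\end{theorem}

The bound $2n-1$ is best possible (Proposition~\ref{sharp:prop}). Taking $\eps=1$, we see that the question from~\cite{CHKW} has a positive answer, in its stronger form, whenever the local degree is at most a small constant times $\Delta$. We do not answer that question for arbitrary local degree.

Our starting point is the key idea of~\cite{CCC}. There, a pigeonhole argument finds a colour that is cheap to clear; this colour is cleared and fixed, and induction handles the rest. A similar count is available to us. Each vertex of the initial transversal blocks at most $\Delta$ vertices, so among the parts that have not yet moved, one has at least $\eps\Delta$ vertices not blocked by these parts. But if we follow this greedy order, then we may be left with only $\eps\Delta$ choices per part, while degrees remain as large as $\Delta$.

So we apply the pigeonhole argument to \emph{fractions} of parts. Each part is released in $b$ equal instalments, where $b$ is a large constant, and one of these instalments is then chosen at random as the moment when the part really moves. This yields subsets of the parts in which \emph{every} independent transversal can be reached in $n$ steps, and it divides both part sizes and degrees by about $b$. We repeat this for the target transversal, and the Loh--Sudakov theorem then supplies a transversal where the two sequences meet.

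Section~\ref{defs:sec} contains definitions, the results that we use, and the lower bound on the diameter. We prove Theorem~\ref{covers:thm} in Section~\ref{covers:sec} and Theorem~\ref{main:thm} in Section~\ref{main:sec}. Some open problems are collected in Section~\ref{remarks:sec}.

\section{Definitions, Tools, and an Easy Lower Bound}
\label{defs:sec}

We write $[n]$ for $\{1,\ldots,n\}$. Throughout, $H$ is a finite graph with parts $V_1,\ldots,V_n$, each an independent set, and $N(v)$ is the neighbourhood of $v$ in $H$. We write an independent transversal as $\alpha=(\alpha_1,\ldots,\alpha_n)$, with $\alpha_i\in V_i$. To \emph{move} a part is to replace its vertex, keeping the transversal independent. Families of sets are indexed, so their members are counted with multiplicity.

A \emph{correspondence cover} of a graph $G$ consists of pairwise disjoint lists $L(v)$, for $v\in V(G)$, and a matching between $L(v)$ and $L(w)$ for each edge $vw$. The union of these matchings is a graph $H$ whose parts are the lists. Its local degree is at most 1, its maximum degree is the \emph{maximum colour degree} of the cover, and its independent transversals are the \emph{colourings} of the cover. A list-assignment is the special case in which $(v,c)$ is matched to $(w,c)$ for each common colour $c$ of adjacent vertices $v$ and $w$.

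We use the following theorem for the existence of transversals.

\begin{theorem}[Loh and Sudakov~\cite{LS}]
\label{LS:thm}
For every $\eps>0$ there exists $c>0$ such that the following holds for all $\Delta\ge1$. Every partitioned graph with maximum degree at most $\Delta$, local degree at most $c\Delta$, and parts of size at least $(1+\eps)\Delta$ has an independent transversal.
\end{theorem}

In particular, $\C(H)$ is non-empty in both of our theorems. We also need three standard probabilistic facts; see~\cite{AS,Hoeffding}.
\begin{itemize}
\item \emph{Local Lemma.} Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $f$ of the others. If $ep(f+1)\le1$, then with positive probability none of them occurs.
\item \emph{Hoeffding's Inequality.} If $X$ is a sum of independent variables, the $i$th ranging over an interval of length $c_i$, then $\Pr(X\ge \mathbb{E}X+a)\le\exp(-2a^2/\sum_i c_i^2)$ for all $a>0$.
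\item \emph{Azuma's Inequality.} If $Y_0,\ldots,Y_\ell$ is a supermartingale with $|Y_p-Y_{p-1}|\le c_p$ for all $p$, then $\Pr(Y_\ell\ge Y_0+a)\le\exp(-a^2/(2\sum_p c_p^2))$ for all $a>0$.
\end{itemize}

The next definition is, up to the direction of its arcs, the colour-shift digraph of~\cite{CCC}.

\begin{defi}
Let $\sigma$ be an independent transversal, let $I\subseteq[n]$, and let $\gamma_i\in V_i$ for each $i\in I$. The \emph{shift digraph} $D_{\sigma,\gamma}$ has vertex set $I$, and has an arc from $j$ to $i$ whenever $\sigma_j$ is adjacent to $\gamma_i$.
\end{defi}

\begin{obs}
\label{meet:obs}
Let $\alpha$ and $\beta$ be independent transversals, and let $I=[n-1]$. Suppose the vertices $\gamma_i\in V_i\setminus(N(\alpha_n)\cup N(\beta_n))$, for $i\in I$, form an independent set. If $D_{\alpha,\gamma}$ and $D_{\beta,\gamma}$ are both acyclic, then $\dist(\alpha,\beta)\le2n-1$ in $\C(H)$.
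\end{obs}

\begin{proof}
Starting from $\alpha$, move each part $i\in I$ to $\gamma_i$, in a topological order of $D_{\alpha,\gamma}$. When part $i$ moves, every part $j$ with $\alpha_j$ adjacent to $\gamma_i$ has already moved, so each step is valid. After at most $n-1$ steps we reach $(\gamma,\alpha_n)$. In the same way, we can get from $\beta$ to $(\gamma,\beta_n)$. These two transversals are equal or adjacent.
\end{proof}

The following example is the correspondence cover of~\cite[Proposition~2(ii)]{CCC}, applied to a disjoint union of cliques. It shows that $2n-1$ steps can be needed when $n\le\Delta+1$, and that for larger $n$ the coefficient 2 cannot be replaced by a smaller constant.

\begin{prop}
\label{sharp:prop}
For all positive integers $n$ and $\Delta$ and all $t\ge 2$, there is a partitioned graph $H$ with $n$ parts of size $t$, maximum degree at most $\Delta$, and local degree at most $1$, such that $\diam\C(H)\ge 2n-\lceil n/(\Delta+1)\rceil$.
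\end{prop}

\begin{proof}
Divide $[n]$ into $\lceil n/(\Delta+1)\rceil$ groups of size at most $\Delta+1$. Choose distinct $\alpha_i,\beta_i\in V_i$, and join $\alpha_i$ to $\beta_j$ whenever $i$ and $j$ are distinct members of one group. To get from $\alpha$ to $\beta$, every part must move. If two parts in the same group each moved only once, then the earlier of these two moves would be invalid. So in each group all parts but at most one move at least twice.
\end{proof}

\section{Proving the Main Result for Lists and Correspondences}
\label{covers:sec}

Here we prove three lemmas and deduce Theorem~\ref{covers:thm}. We state the lemmas in the generality needed for Theorem~\ref{main:thm}. For Theorem~\ref{covers:thm}, the reader may take all weights $z_i$ to be 1 and ignore the weak conflicts in Lemma~\ref{two-rounds:lem}.

\begin{defi}
Let $I$ be a finite set and $b$ a positive integer. A \emph{$b$-schedule} is a sequence in which each element of $I$ appears exactly $b$ times. We write $r_j(p)$ for the number of appearances of $j$ in positions $p$ and later. For a non-negative matrix $M=(M_{ij})_{i,j\in I}$ and a real $x>0$, the schedule is \emph{$(M,x)$-good} if
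\[
\sum_{j\in I}M_{ij}\,r_j(p)\le x\,r_i(p)\qquad\text{whenever $i$ appears in position $p$.}
\]
\end{defi}

One should think of $M_{ij}$ as the number of vertices of part $i$ that are blocked by part $j$, and of $r_j(p)/b$ as the fraction of part $j$ that has yet to move. Our first lemma is the fractional version of the pigeonhole argument.

\begin{lem}
\label{schedule:lem}
If there are positive reals $z_i$ such that $\sum_{i\in I}M_{ij}z_j/z_i\le x$ for all $j\in I$, then for every $b$ there is an $(M,x)$-good $b$-schedule.
\end{lem}

\begin{proof}
We build the schedule from left to right. Let $r_j$ be the number of appearances of $j$ still to be placed, and suppose that $J:=\{j: r_j>0\}$ is non-empty. Then
\[
\sum_{i\in J}\frac1{z_i}\sum_{j\in I}M_{ij}r_j\ \le\ \sum_{j\in J}\frac{r_j}{z_j}\sum_{i\in I}M_{ij}\frac{z_j}{z_i}\ \le\ \sum_{j\in J}\frac{x\,r_j}{z_j}.
\]
Hence some $i\in J$ has $\sum_jM_{ij}r_j\le xr_i$, and we place this $i$ next.
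\end{proof}

Next we turn a good schedule into an actual order of the parts. In our application, $A_j$ is a set of vertices blocked by part $j$, and $\cS$ consists of the neighbourhoods whose sizes we want to control.

\begin{lem}
\label{select:lem}
Let $b,s,t$ be positive integers and let $x,m,D\ge1$ be reals such that
\[
s\ge x/b,\qquad t\ge(b+2)s,\qquad x\ge10\,b^5m\ln(xtD).
\]
Let $W_i$, for $i\in I$, be disjoint sets of size $t$ with union $W$. Let $A_j\subseteq W\setminus W_j$ for each $j\in I$, and let $\cS$ be a family of subsets of $W$. Suppose that each $A_j$ and each member of $\cS$ has at most $x$ elements, and at most $m$ in any one $W_i$. Suppose also that each element of $W$ lies in at most $D$ of these sets. Fix a $b$-schedule that is $(M,x)$-good, where $M_{ij}\ge|A_j\cap W_i|$ for all $i,j$.

Then we can choose, for each $i\in I$, a position $p_i$ in which $i$ appears and a set $W_i'\subseteq W_i$ of size $s$ such that
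\begin{enumerate}[label=(\alph*)]
\item $p_j<p_i$ whenever $A_j\cap W'_i\ne\emptyset$, and
\item $|S\cap\bigcup_iW_i'|\le(1+1/b)x/b$ for all $S\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
Independently for each $i$, choose $p_i$ uniformly from the $b$ positions in which $i$ appears. Call $u\in W$ \emph{free at $p$} if $p_j<p$ for every $j$ with $u\in A_j$.

Fix a linear order on $W$. We define disjoint \emph{blocks} $C_p$, for $p=1,2,\ldots$ in turn. If $i$ appears in position $p$, consider the elements of $W_i$ that are free at $p$ and lie in no earlier block. Let $C_p$ consist of the first $s$ of them, or of all of them if there are fewer than $s$. Finally, let $W_i':=C_{p_i}$. Now (a) always holds. It remains to ensure that the blocks have size $s$ and that (b) holds.

If $i$ appears in position $p$, let
\[
Z_p:=\sum_{j:\,p_j\ge p}|A_j\cap W_i|,
\]
and let $E_p$ be the event that $Z_p>x(r_i(p)+1)/b$. For $S\in\cS$, let $E_S$ be the event that (b) fails for $S$.

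Suppose $E_p$ does not occur, and write $r:=r_i(p)$. At most $Z_p\le(r+1)s$ elements of $W_i$ are not free at $p$, and at most $(b-r)s$ lie in earlier blocks. Since $t\ge(b+2)s$, we get $|C_p|=s$. So it suffices to avoid all of the events $E_p$ and $E_S$. Let $\pi:=\exp(-x/(2b^5m))$.

\begin{claim}
Each event $E_p$ has probability at most $\pi$.
\end{claim}
\begin{proof}
We have $\Pr(p_j\ge p)=r_j(p)/b$. As the schedule is good, $\mathbb{E}Z_p\le xr_i(p)/b$. The variable $Z_p$ is a sum of independent terms, one for each $j$ with $r_j(p)\ge1$. The sum of the squares of their ranges is at most
\[
m\sum_j|A_j\cap W_i|\,r_j(p)\le mxb.
\]
Hoeffding's Inequality with $a=x/b$ gives $\Pr(E_p)\le\exp(-2x/(b^3m))\le\pi$.
\end{proof}

\begin{claim}
Each event $E_S$ has probability at most $\pi$.
\end{claim}
\begin{proof}
We expose the randomness in the order of the schedule: at step $p$ we learn whether $p_i=p$, where $i$ is the entry in position $p$. The block $C_p$ is determined by steps $1,\ldots,p-1$. For $p\ge0$ and $i\in I$, let
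\[
Y_{p,i}:=\begin{cases}
|S\cap C_{p_i}| & \text{if } p_i\le p,\\[1mm]
|(S\cap W_i)\setminus(C_1\cup\cdots\cup C_p)|\,/\,r_i(p+1) & \text{if } p_i>p,
\end{cases}
\]
and let $Y_p:=\sum_iY_{p,i}$. Then $Y_0=|S|/b\le x/b$, and the final value of $Y_p$ is $|S\cap\bigcup_iW_i'|$.

We show that $(Y_p)$ is a supermartingale. At step $p$, only the term of the entry $i$ in position $p$ can change, and only if $p_i\ge p$. In this case write $r:=r_i(p)$, $Y_{p-1,i}=y/r$, and $c:=|S\cap C_p|$; note that $c\le y$. Given the earlier steps, $p_i=p$ with probability $1/r$. So if $r\ge2$, then the conditional expectation of $Y_{p,i}$ is
\[
\frac1r\cdot c+\frac{r-1}{r}\cdot\frac{y-c}{r-1}=\frac yr.
\]
If $r=1$, then $Y_{p,i}=c\le y$.

Always $0\le Y_{p,i}\le|S\cap W_i|$. So the squares of the bounds on the increments sum to at most $b\sum_i|S\cap W_i|^2\le bmx$. Azuma's Inequality with $a=x/b^2$ gives $\Pr(E_S)\le\pi$.
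\end{proof}

Now we bound the dependencies. All blocks in $W_i$, and all events $E_p$ with $i$ in position $p$, are determined by the variables $p_j$ with $A_j\cap W_i\ne\emptyset$. There are at most $tD$ of these. Since each $S$ meets at most $x$ sets $W_i$, every event is determined by at most $x(1+tD)\le2xtD$ variables.

Conversely, $p_j$ is involved in at most $xb$ events $E_p$. It is involved in $E_S$ only if $S$ meets $W_j$ or meets one of the at most $x$ sets $W_i$ that meet $A_j$. So $p_j$ is involved in at most $xb+(x+1)tD\le3xtD$ events. Hence each event is mutually independent of all but at most $6(xtD)^2$ others. By hypothesis $\pi\le(xtD)^{-5}$, and $xtD\ge t\ge3$. So the Local Lemma applies.
\end{proof}

We now use Lemmas~\ref{schedule:lem} and~\ref{select:lem} twice, once for each of two given transversals. Suppose that we have chosen $I\subseteq[n]$ and sets $W_i\subseteq V_i$ for $i\in I$. For an independent transversal $\sigma$, a \emph{$\sigma$-conflict} is an ordered pair $(j,i)$ of elements of $I$ such that $\sigma_j$ has a neighbour in $W_i$.

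\begin{lem}
\label{two-rounds:lem}
For every $\eps\in(0,1]$ the following holds when $\Lambda$ is sufficiently large and $\Lambda\le d\le2\Lambda^2$. Let $\alpha$ and $\beta$ be independent transversals of $H$. Let the sets $W_i\subseteq V_i$, for $i\in I$, have union $W$ and a common size $t$ with $(1+\eps)d\le t\le3d$.

For each $\sigma\in\{\alpha,\beta\}$, suppose the $\sigma$-conflicts are divided into \emph{strong} and \emph{weak} ones, and let $A^\sigma_j$ be the set of neighbours of $\sigma_j$ in those $W_i$ for which $(j,i)$ is strong. Let $\F$ consist of the sets $A_j^\alpha$ and $A_j^\beta$, for $j\in I$, and the sets $N(v)\cap W$, for $v\in W$. Assume the following.
\begin{enumerate}[label=(\roman*)]
\item Each member of $\F$ has at most $d$ vertices, and at most $d/\Lambda$ in any one $W_i$.
\item Each vertex lies in at most $\exp(\sqrt\Lambda)$ members of $\F$.
\item For each $\sigma\in\{\alpha,\beta\}$ there are positive reals $z_i$ such that $z_j/z_i\le1+\eps/200$ for every strong $\sigma$-conflict $(j,i)$ and, for each $j$, the sum of $z_j/z_i$ over all weak $\sigma$-conflicts $(j,i)$ is at most $\Lambda^{-3}$.
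\end{enumerate}
Then there are vertices $\gamma_i\in W_i$, for $i\in I$, that form an independent set and make both $D_{\alpha,\gamma}$ and $D_{\beta,\gamma}$ acyclic.
\end{lem}

\begin{proof}
Let $b:=\lceil100/\eps\rceil$, $m:=d/\Lambda$, and $D:=\exp(\sqrt\Lambda)$, and let
\[
x_1:=\Bigl(1+\frac1b\Bigr)d,\quad s_1:=\Bigl\lceil\Bigl(1+\frac\eps2\Bigr)\frac db\Bigr\rceil,\quad
x_2:=\Bigl(1+\frac1b\Bigr)^3\frac db,\quad s_2:=\Bigl\lceil\Bigl(1+\frac\eps4\Bigr)\frac d{b^2}\Bigr\rceil.
\]
Note that $(1+1/b)^4\le1+\eps/20$, so $s_1\ge x_1/b$ and $s_2\ge x_2/b$. For large $\Lambda$ we also have
\[
(b+2)s_1\le\Bigl(1+\frac\eps2+\frac3b\Bigr)d+b+2\le t
\qquad\text{and}\qquad
(b+2)s_2\le\Bigl(1+\frac\eps4+\frac3b\Bigr)\frac db+b+2\le s_1.
\]
Further, for $x\in\{x_1,x_2\}$ we have $x/m\ge\Lambda/b$ and $\ln(xtD)=O(\sqrt\Lambda)$. Thus the numerical hypotheses of Lemma~\ref{select:lem} hold with $(x,s,t)$ equal to either $(x_1,s_1,t)$ or $(x_2,s_2,s_1)$.

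\medskip
\textbf{Round 1: the transversal $\alpha$.}
Let $M_{ij}:=|A_j^\alpha\cap W_i|$ if $(j,i)$ is a strong $\alpha$-conflict, $M_{ij}:=\Lambda^3$ if it is a weak one, and $M_{ij}:=0$ otherwise. By (i) and (iii), each $j$ satisfies
\[
\sum_iM_{ij}z_j/z_i\le(1+\eps/200)d+1\le x_1.
\]
So Lemma~\ref{schedule:lem} gives an $(M,x_1)$-good $b$-schedule. If $(j,i)$ is weak and $p$ is the first position containing $i$, then $\Lambda^3r_j(p)\le x_1b<\Lambda^3$, so $r_j(p)=0$. That is, every appearance of $j$ precedes every appearance of $i$.

Apply Lemma~\ref{select:lem} with $A_j:=A_j^\alpha$, where $\cS$ consists of the other members of $\F$. We get positions $p_i$ and sets $W_i'$ of size $s_1$, with union $W'$. If $\alpha_j$ has a neighbour in $W_i'$, then $p_j<p_i$. This holds by (a) if $(j,i)$ is strong, and by the previous paragraph if it is weak. So $D_{\alpha,\gamma}$ is acyclic for every choice of vertices $\gamma_i\in W_i'$. By (b), each set $A_j^\beta\cap W'$, and each set $N(v)\cap W'$ with $v\in W'$, has size at most $(1+1/b)^2d/b$.

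\medskip
\textbf{Round 2: the transversal $\beta$.}
Now let $M_{ij}:=|A_j^\beta\cap W_i'|$ for strong $\beta$-conflicts, $M_{ij}:=\Lambda^3$ for weak ones, and $M_{ij}:=0$ otherwise. With the weights for $\beta$, each $j$ satisfies
\[
\sum_iM_{ij}z_j/z_i\le(1+\eps/200)(1+1/b)^2d/b+1\le x_2.
\]
So there is an $(M,x_2)$-good $b$-schedule. As before, for each weak conflict $(j,i)$ it places all appearances of $j$ before all appearances of $i$. Apply Lemma~\ref{select:lem} to the sets $W_i'$, with $A_j:=A_j^\beta\cap W'$, where $\cS$ consists of the sets $N(v)\cap W'$ for $v\in W'$. We get sets $W_i''\subseteq W_i'$ of size $s_2$ such that $D_{\beta,\gamma}$ is acyclic for every choice of vertices $\gamma_i\in W_i''$.

\medskip
By (b), the subgraph induced by $\bigcup_iW_i''$ has maximum degree at most $(1+1/b)^4d/b^2$, and hence at most $\Delta':=(1+\eps/20)d/b^2$. Its parts have size $s_2\ge(1+\eps/10)\Delta'$, and its local degree is at most $d/\Lambda\le(b^2/\Lambda)\Delta'$. For large $\Lambda$, Theorem~\ref{LS:thm} gives an independent transversal $\gamma$ of this subgraph, as required.
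\end{proof}

Our first main result follows quickly. We recall its statement.

\begin{thmone}
For every $\eps>0$ there exists $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$. If an $n$-vertex graph has a list-assignment or correspondence cover with maximum colour degree at most $\Delta$ and all lists of size at least $(1+\eps)\Delta$, then the reconfiguration graph of its colourings is connected and has diameter at most $2n-1$.
\end{thmone}

\begin{proof}
We may assume that $\eps\le1$. Let $H$ be the cover graph, let $\alpha$ and $\beta$ be independent transversals, and let $I:=[n-1]$. For each $i\in I$, at most two vertices of $V_i$ are adjacent to $\alpha_n$ or $\beta_n$. So we can choose $W_i\subseteq V_i\setminus(N(\alpha_n)\cup N(\beta_n))$ of size $\lceil(1+\eps/2)\Delta\rceil$.

We apply Lemma~\ref{two-rounds:lem} with $\eps/2$ in place of $\eps$ and with $d=\Lambda=\Delta$. We declare all conflicts strong and let all weights be 1. Then (i) and (iii) are immediate, and (ii) holds because each vertex lies in at most $3\Delta$ members of $\F$. Now Observation~\ref{meet:obs} gives $\dist(\alpha,\beta)\le2n-1$.
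\end{proof}

\section{Proving the Main Result for Independent Transversals}
\label{main:sec}

In Theorem~\ref{main:thm}, the degree $\Delta$ may be arbitrarily large compared with $\Lambda$, so Lemma~\ref{two-rounds:lem} does not apply directly. Following Loh and Sudakov~\cite{LS}, we reduce the degree by repeatedly halving the parts at random. But we face an extra difficulty. The vertices of $\alpha$ and $\beta$ stay in play while the parts shrink, so a surviving vertex may still have up to $\Delta$ neighbours in $\alpha$. This creates too many dependencies for the Local Lemma. To remove them, we give each part a weight that estimates how late it will move. We then stop keeping track of a conflict $(j,i)$ once the weight of $j$ is far below that of $i$. These will be the weak conflicts.

\begin{thmtwo}
For every $\eps>0$ there exists $\Lambda$ such that the following holds for all $\Delta\ge1$. If $H$ has maximum degree at most $\Delta$, local degree at most $\Delta/\Lambda$, and $n$ parts each of size at least $(1+\eps)\Delta$, then $\C(H)$ is connected and $\diam\C(H)\le 2n-1$.
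\end{thmtwo}

\begin{proof}
We assume that $\eps\le1$ and that $\Lambda$ is sufficiently large in terms of $\eps$. If $\Delta<\Lambda$, then $H$ has no edges and the theorem is trivial; so assume $\Delta\ge\Lambda$. Fix independent transversals $\alpha$ and $\beta$, and let $I:=[n-1]$. By Observation~\ref{meet:obs}, it suffices to find sets $W_i\subseteq V_i\setminus(N(\alpha_n)\cup N(\beta_n))$ to which Lemma~\ref{two-rounds:lem} applies.

\medskip
\textbf{Step 1: weights.}
Fix $\sigma\in\{\alpha,\beta\}$, and let $Q_{ij}:=|N(\sigma_j)\cap V_i|$ for $i,j\in I$. Each column of $Q$ has sum at most $\Delta$, so the series
\[
w^\sigma:=\sum_{h\ge0}\Bigl(\frac{Q}{2\Delta}\Bigr)^h\mathbf{1}
\]
converges. The vector $w^\sigma$ is positive and satisfies $Qw^\sigma\le2\Delta w^\sigma$. Define the \emph{$\sigma$-load} of a vertex $u\in V_i$ to be the sum of $w^\sigma_j/w^\sigma_i$ over all $j\in I$ with $\sigma_j$ adjacent to $u$. The $\sigma$-loads in $V_i$ sum to $(Qw^\sigma)_i/w^\sigma_i\le2\Delta$. So at most $2\Delta/\Lambda$ vertices of $V_i$ have $\sigma$-load greater than $\Lambda$.

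For each $i\in I$, discard from $V_i$ these vertices, for both choices of $\sigma$, and also the neighbours of $\alpha_n$ and $\beta_n$. We discard at most $6\Delta/\Lambda$ vertices. So among those remaining we can choose a set $U_i^0$ of size $t_0:=\lceil(1+\eps/2)\Delta\rceil$.

\medskip
\textbf{Step 2: halving.}
Let $d_k:=\Delta/2^k$ and $m_k:=d_k/\Lambda$, and let $K\ge0$ be the least integer with $d_K\le\Lambda^2$. Then $d_K\ge\Lambda$. For $k<K$ we have $d_k>\Lambda^2$, and hence $m_k>\Lambda$ and $m_k>\sqrt{d_k}$. Let $\lambda_0:=1$ and $\lambda_{k+1}:=\lambda_k+2m_k^{-1/3}$. Summing a geometric series gives $\lambda_K\le1+10\Lambda^{-1/3}\le2$.

For $0\le k\le K$, call a pair $(j,i)$ \emph{$k$-strong for $\sigma$} if
\[
w^\sigma_j/w^\sigma_i\ge\exp(-d_k^{1/10}).
\]
Every $(k+1)$-strong pair is $k$-strong. Given sets $U_i^k\subseteq U_i^0$ with union $U^k$, let $A_j^{\sigma,k}$ be the set of neighbours of $\sigma_j$ in those $U_i^k$ for which $(j,i)$ is $k$-strong for $\sigma$. Let $\F_k$ consist of the sets $A_j^{\alpha,k}$ and $A_j^{\beta,k}$, for $j\in I$, and the sets $N(v)\cap U^k$, for $v\in U^k$. Since every vertex of $U^0$ has both loads at most $\Lambda$,
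\begin{equation}
\label{indeg:eq}
\text{each vertex lies in at most $\Lambda\exp(d_k^{1/10})$ of the sets $A_j^{\sigma,k}$, for each $\sigma$.}
\end{equation}

\begin{claim}
\label{halving:clm}
We can choose sets $U_i^0\supseteq U_i^1\supseteq\cdots\supseteq U_i^K$, with $|U_i^k|=\lfloor t_0/2^k\rfloor$, such that for each $k$ every member of $\F_k$ has at most $\lambda_kd_k$ vertices, and at most $\lambda_km_k$ in any one $U_i^k$.
\end{claim}

\begin{proof}
The bounds hold for $k=0$ by hypothesis. Suppose they hold for some $k<K$. Split each $U_i^k$ into pairs, dropping one vertex if its size is odd. Form $U_i^{k+1}$ by taking one vertex from each pair, uniformly and independently. Each member of $\F_{k+1}$ is contained in the corresponding member of $\F_k$, so it is enough to control the latter.

Let $X\in\F_k$, and let $(Y,y)$ be either $(X,d_k)$ or $(X\cap U_i^k,m_k)$ for some $i$ with $X\cap U_i^k\ne\emptyset$. So $|Y|\le\lambda_ky\le2y$. The bad event for $(Y,y)$ is that
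\[
|Y\cap U^{k+1}|>\lambda_ky/2+ym_k^{-1/3}=\lambda_{k+1}y/2.
\]
The left side is a sum of at most $2y$ independent $\{0,1\}$-variables, and its mean is at most $\lambda_ky/2$. By Hoeffding's Inequality, the bad event has probability at most
\[
\exp(-ym_k^{-2/3})\le\exp(-m_k^{1/3})\le\exp(-d_k^{1/6}).
\]

By~\eqref{indeg:eq}, each vertex lies in at most $D_k:=2d_k+2\Lambda\exp(d_k^{1/10})$ members of $\F_k$. So each pair is involved in at most $4D_k$ bad events, while each bad event involves at most $2d_k$ pairs. Since $d_k>\Lambda^2$, we have $8d_kD_k=\exp(O(d_k^{1/10}))$. For large $\Lambda$, the Local Lemma gives a choice that avoids all bad events.
\end{proof}

\textbf{Step 3: applying Lemma~\ref{two-rounds:lem}.}
Let $W_i:=U_i^K$ and $d:=\lambda_Kd_K$, so that $\Lambda\le d\le2\Lambda^2$. The common size $\lfloor t_0/2^K\rfloor$ of the sets $W_i$ lies between $(1+\eps/4)d$ and $3d$. Call a $\sigma$-conflict strong if it is $K$-strong for $\sigma$, and weak otherwise. The family $\F$ of Lemma~\ref{two-rounds:lem} is then $\F_K$. We check the hypotheses of that lemma, with $\eps/4$ in place of $\eps$.

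Condition (i) holds by Claim~\ref{halving:clm}. Condition (ii) holds by (i) and~\eqref{indeg:eq}, since
\[
d+2\Lambda\exp(d_K^{1/10})\le2\Lambda^2+2\Lambda\exp(\Lambda^{1/5})\le\exp(\sqrt\Lambda).
\]

For (iii), fix $\sigma$, let $\eta:=\Lambda^{-1/20}$, and let $z_i:=(w_i^\sigma)^\eta$. If $(j,i)$ is any $\sigma$-conflict, then $\sigma_j$ is adjacent to a vertex of $W_i$, and this vertex has $\sigma$-load at most $\Lambda$. Hence $z_j/z_i\le\Lambda^\eta\le1+\eps/800$.

Now fix $j$. The \emph{level} of a weak $\sigma$-conflict $(j,i)$ is the least $k$ for which it is not $k$-strong, so $0\le k\le K$. At most $\Delta=d_0$ conflicts $(j,i)$ have level 0. If $(j,i)$ has level $k\ge1$, then $W_i$ meets $A_j^{\sigma,k-1}$. So by Claim~\ref{halving:clm}, at most $2d_{k-1}=4d_k$ conflicts $(j,i)$ have level $k$. As $d_k\ge\Lambda$, each conflict of level $k$ satisfies
\[
z_j/z_i<\exp(-\eta\,d_k^{1/10})\le\exp(-d_k^{1/20}).
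\]
Therefore the sum of $z_j/z_i$ over all weak $\sigma$-conflicts $(j,i)$ is at most
\[
\sum_{k=0}^K4d_k\exp(-d_k^{1/20})\le\sum_{k=0}^Kd_k^{-4}\le2\Lambda^{-4}\le\Lambda^{-3}.
\]
This verifies (iii). So Lemma~\ref{two-rounds:lem} and Observation~\ref{meet:obs} give $\dist(\alpha,\beta)\le2n-1$.
\end{proof}

\section{Concluding Remarks}
\label{remarks:sec}

Theorem~\ref{main:thm} shows that, when the local degree is $o(\Delta)$, parts of size $(1+o(1))\Delta$ guarantee not only an independent transversal but also a connected reconfiguration graph of diameter at most $2n-1$. One consequence concerns the Glauber dynamics, the Markov chain that repeatedly resamples the vertex of a random part. Under the hypotheses of either main theorem this chain is irreducible, so it converges to the uniform distribution on independent transversals. Our proofs give no useful bound on its mixing time.

\subsection{Open Problems}

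We close with three problems that our methods leave unresolved.
\begin{enumerate}
\item What is the smallest $f(\Delta)$ such that lists of size $\Delta+f(\Delta)$ force $\C_L(G)$ to be connected whenever the maximum colour degree is $\Delta$? Proposition~\ref{frozen:prop} and Theorem~\ref{covers:thm} give $2\le f(\Delta)=o(\Delta)$.
\item The example in Proposition~\ref{sharp:prop} is a correspondence cover. What is the best coefficient of $n$ in Theorem~\ref{covers:thm} for list-assignments?
\item Is $\diam\C(H)$ linear in $n$ for parts of size $2\Delta+1$ and arbitrary local degree, as asked in~\cite{CHKW}? Lemma~\ref{schedule:lem} makes no use of local degree, but both concentration estimates in Lemma~\ref{select:lem} depend on it.
\end{enumerate}

\end{document}
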